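\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Scaling exponents of all orders from a finite window of multifractal PDFs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The route from probability density functions (PDFs) to scaling exponents due to T.~and N.~Arimitsu fills in the unobserved tail with a model PDF. It is proved that for a wide class of cascades no model of the tail or of the center is needed. Let the logarithm of the multiplier be bounded and have a density. Then the PDFs at two consecutive scales, known on a fixed finite range of the normalized amplitude with a relative error $\ve$ that is a power of the scale, give the exponent of every real order with error $\ve^{1/2+o(1)}$. The power $1/2$ is optimal. For $N_W$ data in the range this means an error of essentially $N_W^{-1/4}$, which a long zooming series reduces to $N_W^{-1/2}$. The optimal power is also found for growing windows, where log-normal multipliers are allowed. A separate sharp law is given for analytic multifractal spectra, including that of A\&A model.
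\end{abstract}

\maketitle

\section{Introduction}

Since Kolmogorov revised his self-similar theory of turbulence \cite{K41,K62}, intermittency has been measured by the {\it scaling exponents} $\zeta_m$ of the structure functions, or equivalently by the multifractal spectrum $f(\alpha)$ \cite{FP}. The difficulty has always been that high orders are governed by events which are hardly ever observed. A recent experiment needed up to $5\times10^7$ integral times to reach $m=14$ \cite{GB}. Two ways of dealing with this have been followed, which may be called the {\it moment approach} and the {\it PDF approach}.

For random cascades the moment approach is well understood. Sample moments give the true exponents only inside a critical interval of orders \cite{Molchan,OW,BGHM}. Ratios of moments at two scales converge at a power-law rate in a smaller interval, and the rate deteriorates with the order \cite{OW,LS}. Ossiander and Waymire \cite{OW} showed that the exact limiting exponents nevertheless identify the cascade within a large class. Higher orders can be reached by measuring individual multipliers \cite{CS}, but this needs joint data at two scales, which the PDFs do not contain.

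Within the PDF approach, T.~and N.~Arimitsu \cite{AA} proposed a route to $\zeta_m$ in their multifractal PDF analysis (MPDFA), developed further in \cite{AAM}. They fit a series of PDFs with the correct zooming increment, subtract the non-scaling center part, and replace the missing tail by the Tsallis-type formula of A\&A model. The high-order exponents are then dictated by that formula, and no error bound is available. The propagator of Castaing {\it et al.} \cite{CGH} can be obtained without a model from a ratio of characteristic functions \cite{AMR}, but this uses the whole PDFs. Uniqueness theorems for convolution powers known on a half-line \cite{CD,Kwa} concern exact data on an unbounded set.

This paper gives a route that uses only a {\it finite window} of the PDFs. The window can be placed between the center part, which is affected by viscosity, and the far tail, which is not observed. The route yields all real orders at one and the same power-law rate, and this rate is proved to be optimal. To our knowledge, neither the rate nor its optimality was known. Several tools are borrowed: strict bounds by linear programming \cite{Stark}, extrapolation by polynomials of a degree tuned to the noise \cite{DT,BDM,DKTZ}, and lower bounds by moment matching \cite{LNS}. The new step is a bound for the moment matrix of a complex saddle-point weight, which gives both the upper and the lower estimate.

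\section{Formula for scaling exponents within a window}

As in \cite{AA}, write $|x_n|=\delta_n^{\phi\alpha/3}$ with $\delta_n=2^{-n}$ for the normalized fluctuation at the $n$th step. Here $\phi=1$ for velocity, $\phi=2$ for pressure, and $\phi=3$ for $\delta_n$ times the dissipation rate. The distribution $P_n$ of $y=\ln|x_n|$, with density $p_n$, is assumed to have the cascade form \cite{CGH}
\be
P_n=H*G^{*n},\qquad
M(s)=\int e^{su}G(du)=e^{\Lambda(s)}=2^{-\zeta_{\phi s}}.
\label{cascade}
\ee
Both the propagator $G$ and the kernel $H$ are unknown. We assume that $G$ has a density and that $M(s)<\infty$ for all real $s$. All limits refer to $n\to\infty$, and $C$ denotes constants independent of $n$.

A {\it reach} of $G$ is a sequence $R=R_n=o(n)$, bounded away from zero, such that $G(|u|>R)\le e^{-Cn}$ for every $C$ and all large $n$. One may take $R$ constant if $G$ has bounded support, and $R=\sqrt n\ln n$ in the log-normal case. The PDFs are observed at the steps $k=n,\dots,n+L$, with $L=o(n)$, and only in the windows
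\be
W_k=[ka-w,\,ka+w],\qquad 2R\le w=o(n).
\ee
We assume that $a=\Lambda'(\sigma)$ for a real $\sigma$, and that $\int e^{sy}H(dy)<\infty$ for $s$ near $\sigma$. The windows shrink to the single singularity exponent $\alpha_*=-3a/(\phi\ln2)$. Chernoff's bound gives
\be
P_k(W_k)\le e^{-nI+o(n)},\qquad I=\sigma a-\Lambda(\sigma)=[1-f(\alpha_*)]\ln2,
\label{chernoff}
\ee
where $f(\alpha)=\inf_m(m\alpha/3+1-\zeta_m)$. A fixed range $\xi'\le|\xi_n|\le\xi''$ of the usual variable $\xi_n=x_n/\langle x_n^2\rangle^{1/2}$ corresponds to $a=\Lambda(2)/2$ and constant $w$, a constant shift of $y$ being absorbed in $H$.

For a signed measure $\nu$, let $\|\nu\|_W$ be the supremum of $|\nu(U)|$ over the intervals $U\subset W$. Let $W_k'=[ka-w/2,ka+w/2]$. Since $|a|\le R$ for large $n$, we have $W_k'\subset W_{k+1}$. The exponents are extracted from the observed distributions $\hat P_k$ as follows.

1) Choose a tolerance $\tau$ that bounds the errors $\|\hat P_k-P_k\|_{W_k}$.

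2) Call a probability measure $\tilde G$ on $[-R,R]$ {\it admissible} if
\be
\|\hat P_{k+1}-\tilde G*\hat P_k\|_{W_k'}\le3\tau\qquad(n\le k<n+L).
\label{adm}
\ee
Only data inside the windows enter this condition.

3) For any admissible $\tilde G$ put
\be
\tilde\zeta_{\phi m}=-\log_2\int e^{mu}\tilde G(du).
\label{formula}
\ee

4) Minimize and maximize the integral in (\ref{formula}) under (\ref{adm}). These are linear programs in $\tilde G$. If $G$ is supported in $[-R,R]$, it is itself admissible, so the two results enclose the true exponent.

The accuracy is described by
\be
A=\ln\frac nR,\qquad B=\ln\frac nw,\qquad \ve=e^{-cn},
\ee
where $c>0$ is fixed and $\ve$ is the relative error of the data. Note that $A\ge B\to\infty$. We consider two cases, and set
\be
\Theta=\frac{A}{A+B}\quad\mbox{for two PDFs }(L=1),\qquad
\Theta=1\quad\mbox{for a series with }L>\frac{cn}{2A}.
\label{Theta}
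\ee

{\bf Theorem 1.} {\it Suppose that $\|\hat P_k-P_k\|_{W_k}\le\tau$ for $n\le k\le n+L$, where $G(|u|>R)\le\tau\le\ve e^{-nI+o(n)}$. Then admissible measures exist, and all of them satisfy
\be
|\tilde\zeta_{\phi m}-\zeta_{\phi m}|\le\ve^{\Theta+o(1)}
\ee
uniformly for $m$ in any bounded set of real numbers.}

For two PDFs and the narrowest window, $w=2R$, one has $\Theta\to1/2$ whatever the reach. For bounded $R$ and $w=n^\gamma$, $0<\gamma<1$, one has $\Theta\to1/(2-\gamma)$.

Call $G$ {\it regular} if its density $g$ has two properties. First, $e^{su}g(u)$ is of bounded variation for every real $s$. Second, after a constant shift of $u$, we have $g\ge e^{-o(n)}$ on an interval $[-R',R']$ with $C^{-1}\le R'\le R$ and $\ln(n/R')=(1+o(1))A$. Every compactly supported density of bounded variation is regular, with constant $R$ and $R'$. So is the log-normal propagator, with $R'=\sqrt n/\ln n$.

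{\bf Theorem 2.} {\it Let $G$ be regular and let $m\ne0,3/\phi$. There are propagators $\tilde G=\tilde G_n$, with the same $\zeta_3$ and with $|d\tilde G/dG-1|\le1/n$, such that the densities $\tilde p_k$ of $H*\tilde G^{*k}$ satisfy
\be
|\tilde p_k/p_k-1|\le\ve\ \mbox{ on }W_k\ \ (n\le k\le n+L),
\qquad\mbox{while}\quad
|\tilde\zeta_{\phi m}-\zeta_{\phi m}|\ge\ve^{\Theta+o(1)}.
\ee}

Thus no route improves the power $\Theta$, even if $H$ and $\zeta_3$ are known.

For histograms put $N=2^{nd}$, with $d$ a positive integer, and consider two ways of sampling. For {\it independent samples}, $N$ values are drawn from each $P_k$, all independently. For a {\it single snapshot}, a $d$-dimensional cube is divided repeatedly into $2^d$ boxes. The vectors of log-multipliers at different divisions are independent and identically distributed. Their components have law $G$ and may depend on each other, as they do under a conservation law. A box $v$ carries the value $y_v=S_v+Z_v$, where $S_v$ is the sum of the log-multipliers leading to $v$. The term $Z_v$ has law $H$, and depends only on the divisions inside $v$ and on independent noise attached to $v$. Then $\hat P_k$ is the empirical distribution over all boxes of step $k$. In both cases the number of data in a window is measured by
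\be
N_W=Ne^{-nI}=\delta_n^{-[d-1+f(\alpha_*)]}.
\ee

{\bf Theorem 3.} {\it Let $d-1+f(\alpha_*)>0$. Fix $\eta>0$ so small that $\ve=N^\eta N_W^{-1/2}\to0$, and use the tolerance
\be
\tau=N^\eta\left(\sqrt{\hat\pi/N}+1/N\right),\qquad\hat\pi=\max_k\hat P_k(W_k).
\label{tau}
\ee
For both ways of sampling, the conclusion of Theorem 1 holds almost surely. For independent samples, and $G$ and $m$ as in Theorem 2, every estimator based on the data in the windows errs by more than $N_W^{-\Theta/2-\eta}$, with probability at least $1/2-o(1)$, under $G$ or under a propagator $\tilde G$ of Theorem 2.}

As an example, take the log-normal exponents $\zeta_m=m/3-\mu m(m-3)/18$, with $\phi=d=1$. Sample moments fail for $m>\sqrt{18/\mu}$. A window around $|\xi_n|=1$ has $\sigma=1$ and $f(\alpha_*)=1-\mu/18$. Two PDFs with $w=2R$ then give every $\zeta_m$ with error $\delta_n^{(1-\mu/18)/4}$, up to an arbitrarily small loss in the power.

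The exponents of A\&A model have branch points at complex orders, whereas $M$ in (\ref{cascade}) is entire. That model is therefore treated separately, under the hypothesis of MPDFA that
\be
p_n(y)=C_n\,\delta_n^{\,1-f(\alpha)},\qquad y=-(n\phi\alpha/3)\ln2,
\label{mpdfa}
\ee
in the window. Here $n$ is known, $C_n$ is not, and $C^{-1}\le w=o(n)$. Let $\mathcal D$ be a bounded, simply connected domain symmetric about the real axis. Let $\mathcal A\subset\mathcal D$ be a compact real interval with $\alpha_*$ in its interior. The allowed spectra are all functions analytic on $\mathcal D$, real on $\mathcal A$, and bounded in modulus by a given $f_0$. Their exponents are
\[
\zeta_m=\max_{\mathcal A}f-\max_{\mathcal A}(f-m\alpha/3).
\]
Let $\psi$ map $\mathcal D$ conformally onto the unit disc, with $\psi(\alpha_*)=0$ and $\psi'(\alpha_*)>0$.

{\bf Theorem 4.} {\it Let $m\neq0$, $\sup_{\mathcal D}|f|<f_0$ and $f''<0$ on $\mathcal A$. Let the two maxima be attained at interior points $\alpha_0$ and $\alpha_m$, and put $\rho=\max(|\psi(\alpha_0)|,|\psi(\alpha_m)|)$. Over all allowed spectra $\tilde f$ with $|\ln(\tilde p_n/p_n)|\le\ve$ on $W_n$,
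\be
\sup|\tilde\zeta_m-\zeta_m|=\ve^{(1+o(1))\ln(1/\rho)/B}.
\label{analytic}
\ee}

The A\&A spectrum $f=1+(1-q)^{-1}\log_2[1-(\alpha-\alpha_0)^2/(\Delta\alpha)^2]$ is covered, with $\mathcal D$ a disc about $\alpha_0$ of radius slightly less than $\Delta\alpha$. Its exponents can thus be recovered from a fixed window without assuming the Tsallis form. The error is $\exp(-{\rm const}\cdot n/\ln n)$, so analyticity alone does not give the power law of Theorem 1.

\section{Analyses of Errors and of Their Optimality}

Put
\be
\chi(t)=e^{-ita}\frac{M(\sigma+it)}{M(\sigma)},\qquad h(t)=\int e^{(\sigma+it)y}H(dy).
\ee
The function $\chi$ is the characteristic function of a density with mean zero and variance $\Lambda''(\sigma)>0$. Hence $\sup_{|t|\ge r}|\chi|<1$ on the real axis for every $r>0$, and $\chi\to0$ at infinity. The tilted measure $e^{kI+\sigma z}P_k(ka+dz)$ has the Fourier transform $\Psi_k=h\chi^k$. For a polynomial $Q$, let $\|Q\|$ be the sum of the moduli of its coefficients. We use repeatedly that $K=o(n)$ implies $C^K(n/K)^K=e^{o(n)}$.

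{\bf Lemma.} {\it Let $\ln n\le K=o(n)$, and let $J=\lfloor(1-\eta)K\rfloor$ with fixed $0<\eta<1$. Let $\Omega=\Omega_n$ be a function on the real axis with the following properties.

(a) Near zero, $\Omega=\omega_n\chi^n$, where $\omega_n$ is analytic and $C^{-K}|t|\le|\omega_n(t)|\le C^K$ on a fixed disc $|t|\le r_0$.

(b) For each $r>0$ there is $c_r>0$ with $\int_{|t|\ge r}(1+|t|)^{2K}|\Omega|\,dt\le e^{-c_rn}$ for large $n$.

\noindent Let either $e_j=t^j$ for all $j$, or $e_{2j}=(1-\chi)^j$ and $e_{2j+1}=t(1-\chi)^j$ for all $j$. Then, uniformly over the polynomials $Q$ of degree at most $J$,
\be
\|Q\|\le e^{o(n)}\max_{0\le j\le K}\left|\int e_jQ\,\Omega\,dt\right|.
\label{lemma}
\ee}

{\it Proof.} The weight is complex, so we construct a test function that makes the integrand nearly positive on the path of steepest descent. Since $-2\ln\chi=\Lambda''(\sigma)t^2+O(t^3)$, there is an analytic one-to-one function $t(z)$ near zero with
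\[
t(0)=0,\qquad t'(0)>0,\qquad\chi(t(z))=e^{-z^2/2}.
\]
Fix a small closed disc $|z|\le z_0$ on which $|t(z)|\le\min(r_0,1)$. For $E=\sum_{j\le K}E_je_j$ write $\|E\|=\sum|E_j|$.

There is a fixed $z_1>0$ such that every $\Phi$ analytic and bounded by 1 on $|z|\le z_0$ has an approximation $E$ with
\be
\|E\|\le C^K,\qquad|\Phi(z)-E(t(z))|\le C^K|z|^{K+1}\quad(|z|\le z_1).
\label{approx}
\ee
For $e_j=t^j$, take the Taylor polynomial in $t$ and use Cauchy's estimates. For the second system, write $\Phi=\Phi_0+t(z)\Phi_1$ with
\[
\Phi_1(z)=\frac{\Phi(z)-\Phi(-z)}{t(z)-t(-z)}.
\]
Both $\Phi_0$ and $\Phi_1$ are even and bounded by $C$. They are therefore bounded analytic functions of $1-\chi=1-e^{-z^2/2}$ on a fixed disc. Truncating their Taylor series at the degrees $\lfloor K/2\rfloor$ and $\lfloor(K-1)/2\rfloor$ gives (\ref{approx}).

Next replace the real segment $|t|\le t'(0)z_1$ by the arc $t([-z_1,z_1])$ and two straight pieces joining the end points. These pieces have length $O(z_1^2)$, so $|\chi|<1$ on them if $z_1$ is chosen small enough. By (a) and (b) there is $c'>0$ such that
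\be
\int EQ\,\Omega\,dt=\int_{-z_1}^{z_1}E(t(z))V(z)e^{-nz^2/2}dz+O(e^{-c'n}\|E\|\,\|Q\|),
\label{contour}
\ee
where $V(z)=Q(t(z))\,\omega_n(t(z))\,t'(z)$. Put $\kappa=\sqrt{K/n}$, which tends to zero, and
\[
\|V\|_*^2=\int_{-z_1}^{z_1}|V|^2e^{-nz^2/2}dz.
\]
We claim that
\be
\|Q\|\le C^K\kappa^{-J}\|V\|_*.
\label{lagrange}
\ee
On $[\kappa,2\kappa]$ we have $e^{-nz^2/2}\ge e^{-2K}$ and $|\omega_nt'|\ge C^{-K}\kappa$. Cut this interval into $2J+1$ equal parts. In every second part, starting with the first, choose a point where $|V|^2$ does not exceed its mean over that part. Since $n\le e^K$, the images $s_0,\dots,s_J$ of these points under $t(z)$ satisfy
\[
|Q(s_j)|\le C^K\|V\|_*,\qquad|s_j-s_l|\ge\frac{\kappa|j-l|}{CJ}.
\]
In Lagrange's interpolation formula the numerators $\prod_{l\ne j}(t-s_l)$ have norm at most $2^J$. The denominators have modulus at least $(\kappa/CJ)^Jj!(J-j)!\ge(\kappa/2eC)^J$. This proves (\ref{lagrange}).

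Finally apply (\ref{approx}) to $\Phi(z)=\overline{V(\bar z)}$, which is bounded by $C^K\|Q\|$. This gives $E$ with $\|E\|\le C^K\|Q\|$. We have $\int z^{2K+2}e^{-nz^2/2}dz\le C^K\kappa^{2K}$. So (\ref{contour}), the Cauchy--Schwarz inequality and (\ref{lagrange}) yield
\[
\left|\int EQ\,\Omega\,dt-\|V\|_*^2\right|
\le C^K\left(\kappa^{K-J}+e^{-c'n}\kappa^{-2J}\right)\|V\|_*^2.
\]
The factor on the right tends to zero, because $K-J\ge\eta K$ and $\kappa^{-2J}=e^{o(n)}$. Hence $|\int EQ\,\Omega\,dt|\ge\|V\|_*^2/2\ge e^{-o(n)}\|Q\|^2$. Division by $\|E\|$ gives (\ref{lemma}). \hfill$\square$

\medskip
{\it Proof of Theorem 1.} For later use, we note that the proof needs only $P_{k+1}=G*P_k$ and the following property:
\be
\begin{array}{l}
\Psi_n=h_n\chi^n\mbox{ on a fixed disc about }0,\mbox{ with }h_n\mbox{ analytic and }C^{-1}\le|h_n|\le C,\\
|\Psi_n|\le C|\chi|^{\beta n}\mbox{ on the real axis, for a fixed }\beta>0.
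\end{array}
\label{prop}
\ee

Let $G_R$ be $G$ conditioned on $[-R,R]$. Then $\|(G-G_R)*P_k\|_{W_k'}\le G(|u|>R)\le\tau$, so $G_R$ is admissible by the triangle inequality. For any admissible $\tilde G$, the measure $\nu=\tilde G-G_R$ satisfies $\|\nu*P_k\|_{W_k'}\le6\tau$. Put
\[
F(t)=\int e^{(\sigma+it)u}\nu(du),\qquad
\nu_k(dz)=e^{kI+\sigma z}(\nu*P_k)(ka+dz).
\]
The Fourier transform of $\nu_k$ is $F\Psi_n\chi^{k-n}$. Since $w=o(n)$, integration by parts gives $\|\nu_k\|_{[-w/2,w/2]}\le\ve e^{o(n)}$.

Choose $K=\lfloor\Theta cn/A\rfloor$, so that $n/(C\ln n)\le K=o(n)$. Let $b$ be the density of a sum of $2K+2$ independent uniform variables on $[-\ell,\ell]$, with $\ell=\min(1,w/(4K+4))$. It is supported in $[-w/2,w/2]$, and
\[
\hat b(t)=\left(\frac{\sin\ell t}{\ell t}\right)^{2K+2},\qquad
\int|b^{(j+1)}|\,dz\le\ell^{-j-1}\le e^{(j+1)B}\quad(j\le K).
\]
Put $\Omega=\hat b\,\Psi_n$. Evaluating $\int b^{(j)}d\nu_k$ by parts and by Parseval's formula, we get
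\be
\left|\int t^j\chi^{k-n}F\,\Omega\,dt\right|\le\ve e^{jB+o(n)}\qquad(j\le K,\ n\le k<n+L).
\label{data}
\ee
For two PDFs, use (\ref{data}) with $k=n$ and take $e_j=t^j$. For the series, use it with $j\le1$ and $k-n\le K/2$, take the second system of the Lemma, and expand the powers of $1-\chi$. By the choice of $K$, in both cases
\be
\left|\int e_jF\,\Omega\,dt\right|\le e^{-KA+o(n)}\qquad(j\le K).
\label{mom}
\ee

The weight $\Omega$ satisfies (a), by (\ref{prop}) and $\ell\le1$. To check (b), choose $T\ge1$ with $|\chi|^\beta\le e^{-3c}$ for $|t|\ge T$. The range $r\le|t|\le T$ contributes at most $C^K\sup_{|t|\ge r}|\chi|^{\beta n}$. The range $|t|>T$ contributes at most $C^K\ell^{-2K-2}e^{-3cn}\le e^{-cn+o(n)}$, since $KB\le cn$. In particular $\int(1+|t|)^{2K}|\Omega|\,dt\le C^K$.

Fix $0<\eta<1$, and let $Q$ be the Taylor polynomial of $F$ of degree $J=\lfloor(1-\eta)K\rfloor$. For bounded ${\rm Im}\,t$,
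\be
|F(t)-Q(t)|\le2e^{R(|\sigma|+|{\rm Im}\,t|)}\frac{(R|t|)^{J+1}}{(J+1)!}\le e^{-JA+o(n)}|t|^{J+1}.
\label{taylor}
\ee
Hence (\ref{mom}) holds with $Q$ in place of $F$ and $JA$ in place of $KA$. The Lemma gives $\|Q\|\le e^{-JA+o(n)}$. Write $t_s=-i(s-\sigma)$. Using (\ref{taylor}) once more, we obtain
\[
\left|\int e^{mu}\nu(du)\right|=|F(t_m)|\le e^{-JA+o(n)}=\ve^{(1-\eta)\Theta+o(1)}
\]
uniformly for bounded $m$. By the Cauchy--Schwarz inequality, $\int e^{mu}G_R(du)$ differs from $M(m)$ by less than any exponential in $n$. Since $M(m)>0$ and $\eta$ is arbitrary, the theorem follows. \hfill$\square$

\medskip
{\it Proof of Theorem 2.} For the series, take a bounded function $v(u)$ that is orthogonal in $L^2(G)$ to $1$ and $e^{3u/\phi}$, but not to $e^{mu}$. Put $\tilde G=(1+\ve v/n^2)G$. Then $|\tilde p_k/p_k-1|\le(1+C\ve/n^2)^k-1\le\ve$, and $M(m)$ changes by a nonzero constant times $\ve/n^2$.

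Now let $L=1$, with $K$ and $J$ as in the last proof. A constant shift of $u$ moves the PDFs and the windows together, and changes $R$ by at most a bounded factor. So we may assume $g\ge e^{-o(n)}$ on $[-R',R']$. Regularity also gives $|\chi(t)|\le C/|t|$ for real $t$.

We first construct a polynomial that the window cannot see. Put $\Gamma(t)=(t-t_0)(t-t_{3/\phi})$. The weight $\Omega=(t-t_m)\Gamma\Psi_{n-1}$ satisfies (a), since the three zeros are distinct. It satisfies (b) by the decay of $\chi$. By the Lemma, the $(K+1)\times(J+1)$ matrix $\int t^{j+l}\Omega\,dt$ has smallest singular value at least $e^{-o(n)}$. Its transpose therefore has a right inverse of norm at most $e^{o(n)}$. Since $|\int t^j\Gamma\Psi_{n-1}dt|\le C^K$ for $j\le J$, there is a polynomial $E$ of degree at most $K$ with $\|E\|\le e^{o(n)}$ and
\[
\int t^jE\,\Omega\,dt=\int t^j\Gamma\Psi_{n-1}dt\qquad(j\le J).
\]
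Then $Q=\Gamma\,[1-(t-t_m)E]$ has degree at most $K+3$ and norm at most $e^{o(n)}$, and
\be
Q(t_0)=Q(t_{3/\phi})=0,\qquad Q(t_m)=m(3/\phi-m),\qquad
\int t^jQ\Psi_{n-1}dt=0\quad(j\le J).
\label{orth}
\ee
These relations also hold for $\overline{Q(-\bar t)}$. Averaging the two polynomials, we may assume $Q=\sum q_j(it)^j$ with real $q_j$.

Next we turn $Q$ into a perturbation $\nu$ of $G$. Let $e^{\sigma u}\nu(du)$ have on $[-R',R']$ the polynomial density of degree at most $2K$ whose moments are $\lambda j!\,q_j$ for $0\le j\le2K$. Expand this density in Legendre polynomials of $u/R'$. The one of degree $l$ has norm at most $3^l$; on $[-1,1]$ it is bounded by 1 and its derivative by $l^2$. So the supremum and the variation of the density are at most
\[
\lambda C^K\|Q\|\max_{j\le K+3}\frac{j!}{R'^j}\le\lambda e^{KA+o(n)}.
\]
Let $F(t)=\int e^{(\sigma+it)u}\nu(du)$ and $\chi_1=e^{-ita}F/M(\sigma)$. We can thus choose $\lambda=e^{-KA-o(n)}$ so that
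\be
|d\nu/dG|\le1/n,\qquad|\chi_1(t)|\le1/[n(1+|t|)]\quad(t\mbox{ real}),
\label{small}
\ee
with a factor 2 to spare. As in (\ref{taylor}), for bounded ${\rm Im}\,t$,
\be
|F(t)-\lambda Q(t)|\le e^{-2KA+o(n)}(1+|t|)^{2K+1}.
\label{FQ}
\ee
In particular $F(t_0)$ and $F(t_{3/\phi})$ are at most $e^{-2KA+o(n)}$ in modulus. We make them exactly zero by adding to $\nu$ constant densities of that size on two fixed disjoint subintervals of $[-R',R']$. This preserves (\ref{small}) and (\ref{FQ}). Now $\tilde G=G+\nu$ is a probability measure with the same $\zeta_3$, and
\be
|\tilde M(m)-M(m)|=|F(t_m)|=e^{-KA+o(n)}=\ve^{\Theta+o(1)}.
\ee

It remains to compare the PDFs. The function $e^{kI+\sigma z}(\tilde p_k-p_k)(ka+z)$ has the Fourier transform $h[(\chi+\chi_1)^k-\chi^k]$. The terms nonlinear in $\chi_1$ are bounded together by $Ck^2|\chi_1|^2(|\chi|+|\chi_1|)^{k-2}$. Here $|\chi_1|\le e^{-KA+o(n)}(1+|t|)^{2K+1}$ and $|\chi|+|\chi_1|\le\min(1+1/n,C/|t|)$. So their integral is at most $e^{-2KA+o(n)}\le\ve e^{o(n)}$, since $A\ge B$.

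The linear term is governed by the bounded function
\[
\Xi(z)=\frac1{2\pi M(\sigma)}\int e^{-itz}F\Psi_{n-1}dt.
\]
Replace $F$ by $\lambda Q$ using (\ref{FQ}). By (\ref{orth}) we may then subtract from $e^{-itz}$ its Taylor polynomial of degree $J$. For $|z|\le Cw$ the remainder is at most $e^{-JB+o(n)}|t|^{J+1}$. Therefore
\[
|\Xi(z)|\le e^{-KA-JB+o(n)}+e^{-2KA+o(n)}\le\ve^{1-\eta}e^{o(n)}\qquad(|z|\le Cw).
\]
For $k=n$ the linear term is $n\,\Xi(z+a)$. For $k=n+1$ it is $n+1$ times the average of $\Xi(z+2a-u)$ under $e^{\sigma u}G(du)/M(\sigma)$. The range $|u|>R$ contributes less than any exponential to this average. So both linear terms are at most $\ve^{1-\eta}e^{o(n)}$ for $|z|\le w$.

Finally,
\be
p_k(y)\ge e^{-nI-o(n)}\qquad(|y-ka|\le2w,\ k=n+o(n)).
\label{local}
\ee
This is the usual saddle-point estimate \cite{Daniels}. Choose $\sigma'=\sigma+o(1)$ with $\Lambda'(\sigma')=y/k$. Then $p_k(y)=e^{k\Lambda(\sigma')-\sigma'y}(2\pi)^{-1}\int h\chi^kdt$, with $h$ and $\chi$ formed at $\sigma'$. By Laplace's method the integral is of exact order $k^{-1/2}$, uniformly for $\sigma'$ near $\sigma$.

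We conclude that $|\tilde p_k/p_k-1|\le\ve^{1-\eta}e^{o(n)}$ on $W_k$. Carrying out the construction with $c/(1-2\eta)$ in place of $c$, and letting $\eta\to0$ slowly, proves the theorem. \hfill$\square$

The constants in the proof of Theorem 1 depend on $G$ only through its reach and through bounds on $M$, $1/\Lambda''$ and $|\chi|$. These hold uniformly for the propagators $\tilde G$ just constructed. The upper and the lower bound therefore apply to the same cascades.

\section{Analyses of Histograms and of A\&A model}

{\it Proof of Theorem 3.} The histograms of a snapshot are not close to $P_k$, because the first multipliers are never averaged out. We compare them instead with their conditional means $\bar P_k$, given the first $k_0=\lfloor(1-\eta/2)n\rfloor$ steps. These means satisfy $\bar P_{k+1}=G*\bar P_k$ exactly.

Given those steps, $\hat P_k(U)$ is an average of $N_0=2^{dk_0}$ independent variables with values in $[0,1]$. By Bernstein's inequality,
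\[
|\hat P_k(U)-\bar P_k(U)|\le\sqrt{2x\bar P_k(U)/N_0}+x/N_0
\]
except with probability $2e^{-x}$. Divide $W_k$ into $N_0$ intervals of equal $\bar P_k$-mass. Apply the inequality with $x=Cn$ to all unions of consecutive intervals, and to all $k$. Any other interval lies between two such unions whose masses differ by at most $2/N_0$. The case $U=W_k$ gives $\bar P_k(W_k)\le2\hat\pi+Cn/N_0$. By the Borel--Cantelli lemma, almost surely for large $n$,
\[
\|\hat P_k-\bar P_k\|_{W_k}\le C\left(\sqrt{n\hat\pi/N_0}+n/N_0\right)\le\tau.
\]
Markov's inequality and (\ref{chernoff}) give $\hat\pi\le e^{-nI+o(n)}$ almost surely. Hence $G(|u|>R)\le\tau\le\ve e^{-nI+o(n)}$.

We still have to verify (\ref{prop}) for $\bar P_n$. Let
\[
Y_k(s)=[2^dM(s)]^{-k}\sum_ve^{sS_v},
\]
summed over the boxes of step $k$. The tilted transform of $\bar P_n$ equals $h(t)Y_{k_0}(\sigma+it)\chi(t)^n$ near zero. On the real axis it is bounded by $h(0)Y_{k_0}(\sigma)|\chi|^{n-k_0}$.

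We use the following case of a theorem of Biggins \cite{Biggins}. Let $M$ be finite everywhere, and let $2^dM(p\sigma)<[2^dM(\sigma)]^p$ for some $1<p\le2$. Then $Y_k$ converges uniformly on a complex neighborhood of $\sigma$, almost surely and in mean. The inequality holds for $p$ near 1, because $I<d\ln2$. The limit at $\sigma$ has mean one. The probability $x$ that it vanishes obeys $x=x^{2^d}$, and so $x=0$. Thus (\ref{prop}) holds almost surely, with $\beta=\eta/2$ and a random disc and constant, and the proof of Theorem 1 applies. For independent samples the same argument works with $\bar P_k=P_k$ and $N_0=N$.

For the lower bound, apply Theorem 2 with $\ve=N_W^{-(1+\eta)/2}$. One observation reveals either its value in $W_k$ or the fact that it fell outside. The chi-square divergence between its two possible laws is at most
\[
\ve^2P_k(W_k)+\frac{\ve^2P_k(W_k)^2}{1-P_k(W_k)}\le\ve^2e^{-nI+o(n)},
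\]
since (\ref{local}) gives $1-P_k(W_k)\ge e^{-nI-o(n)}$. Multiplied by the number $(L+1)N$ of observations, this tends to zero. So does the total variation distance between the two laws of the whole sample. The two exponents differ by more than $2N_W^{-\Theta/2-\eta}$, so the two probabilities of an error above $N_W^{-\Theta/2-\eta}$ add up to at least $1-o(1)$. \hfill$\square$

\medskip
{\it Proof of Theorem 4.} We apply the classical two-constants argument to a shrinking interval; compare \cite{DT,DKTZ}. Subtract from $\tilde f-f$ its value at $\alpha_*$, and regard the result as a function $\Delta(z)$ of $z=\psi(\alpha)$. Then $|\Delta|\le C$ on the unit disc, with $C\ge1$. By (\ref{mpdfa}), $|\Delta|\le\ve$ on a real segment $[-r,r]$ with $r$ of order $w/n$.

The function $\mathcal G(z)=\ln|z/r+\sqrt{z^2/r^2-1}|\ge0$ is harmonic off this segment and vanishes on it. It equals $\ln(2|z|/r)+o(1)$ for $|z|$ bounded below. Let $\mathcal G_1$ be its minimum on the unit circle. The maximum principle gives $\ln|\Delta/C|\le(1-\mathcal G/\mathcal G_1)\ln\ve$. Hence, for every fixed $0<\rho'<1$,
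\[
\max_{|z|\le\rho'}|\Delta|\le C\ve^{(1+o(1))\ln(1/\rho')/B}.
\]
In particular $\Delta\to0$ uniformly on $\psi(\mathcal A)$, so the maximizers for $\tilde f$ tend to $\alpha_0$ and $\alpha_m$. Thus $|\tilde\zeta_m-\zeta_m|\le2\max_{|z|\le\rho'}|\Delta|$ for every $\rho'\in(\rho,1)$ and large $n$. This is the upper bound.

For the lower bound, take $r$ of order $w/n$ so large that $[-r,r]$ contains the image of the window. Let $K$ be the least odd integer with $(r/2)^K\le\ve/n$, so that $K=(1+o(1))cn/B$. With the Chebyshev polynomial $T_K$, put
\[
\Delta(z)=K^{-1}(1+r)^{-K}(r/2)^KT_K(z/r),\qquad\tilde f=f+\Delta\circ\psi,
\]
and keep $C_n$ unchanged. Since $|T_K(z)|\le(2|z|+1)^K$, we have $|\Delta|\le1/K$ on the disc, and $\tilde f$ is allowed. On the window $|\Delta|\le\ve/n$, so $|\ln(\tilde p_n/p_n)|\le\ve$. At a fixed real $z\ne0$, $\Delta(z)=z^Ke^{o(K)}$. Since $f''<0$,
\[
\tilde\zeta_m-\zeta_m=\Delta(\psi(\alpha_0))-\Delta(\psi(\alpha_m))+O(\rho^{2K}e^{o(K)}).
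\]
The points $\psi(\alpha_0)$ and $\psi(\alpha_m)$ are distinct and $K$ is odd. So either one of the first two terms dominates, or they add with the same sign. The difference has modulus $\rho^Ke^{o(K)}$, which is (\ref{analytic}). \hfill$\square$

\section{Conclusions}

A window of the PDFs of a cascade, so narrow that it contains asymptotically one singularity exponent, has been shown to determine the scaling exponents of all orders. No formula for the tail or for the center enters. The optimal accuracy is given by (\ref{Theta}). For the narrowest window it is the square root of the error of the data when two PDFs are used, and the error itself when a long zooming series is used. This gives a quantitative reason for the use of such series in \cite{AA}.

With $\phi=3$ and $\zeta_{3\bar q}=1-(1-\bar q)D_{\bar q}$, the route gives the generalized dimension for every real $\bar q\ne1$, a task announced at the end of \cite{AA}. Negative orders need no subtraction of the center part. They are obtained even if the kernel $H$ makes the corresponding moments diverge.

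The results have limits. The rates are asymptotic in $n$, and the route has not been tested on experimental or simulated data. At the values of $n$ met in practice, the accuracy should be read from the bounds of step 4). The cascade relation must hold inside the windows to within $\tau$. Discrete multipliers, such as those of the $p$-model and the log-Poisson model, are not covered, nor are multipliers with a divergent positive or negative moment. For a single snapshot only the upper bound has been proved.

\end{document}
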